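\documentclass[conference]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{booktabs}
\newtheorem{theo}{Theorem}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\INR}{\mathsf{INR}}

\begin{document}

\title{A Short Proof of a One-Bit Gap for the $K$-User Cyclic Gaussian
Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the $K$-user cyclic Gaussian interference channel, in
which every receiver is disturbed by a single neighboring transmitter. Zhou
and Yu proved that the Etkin-Tse-Wang power split comes within two bits of
the capacity region when all interference is weak. Their proof eliminates the
common rates by an inductive Fourier-Motzkin procedure and then matches the
resulting $K^2+1$ constraints with outer bounds. This paper gives a proof
that needs neither step. Any reliable code defines its own rate split, the
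common rate of a user being the information that it leaks to its neighbor.
Fano's inequality shows that this split satisfies the four Han-Kobayashi
decoding conditions at each receiver up to one bit. The argument examines
only one receiver, and it yields a stronger theorem: the gap is at most one
bit, for every $K$ and all channel gains, without time-sharing.
\end{abstract}

\section{Introduction}

In an interference channel, several independent links are active at once and
each receiver overhears signals meant for others. Exact capacity results are
scarce, so a natural goal is a simple scheme whose loss is bounded by a
constant that does not depend on the channel gains.

For two users, the standard scheme is that of Han and Kobayashi \cite{HK},
which divides each message into a common and a private part. Chong, Motani,
Garg and El Gamal \cite{CMGE} gave a superposition version with four decoding
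conditions per receiver. Etkin, Tse and Wang \cite{ETW} proved that at most
one bit per user is lost in the Gaussian case if each private signal reaches
the unintended receiver at about the noise level. This choice of powers is
called the ETW split below. Telatar and Tse \cite{TT} extended the result to a
class that also contains the deterministic channels of El Gamal and Costa
\cite{EC}.

With more users, other tools may be needed, such as the lattice alignment
used for the many-to-one channel \cite{BPT}. The cyclic channel, which is
motivated by a model of cellular soft handoff \cite{SZS}, is a network in
which the two-user scheme still applies. \c{S}a\c{s}o\u{g}lu \cite{Sasoglu}
extended the inner bound of \cite{CMGE} to it. Zhou and Yu
\cite[Theorem~3]{ZYconf} proved that the fixed ETW split is within two bits
of its capacity region in the weak interference regime. Their complete proof
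\cite{ZYjrl} projects out the $K$ common rates by Fourier-Motzkin elimination
and induction, derives a genie-aided bound for each family of constraints
that results, and compares the families one by one. The same paper lowers the
gap to $1\frac12$ bits for $K=3$ by time-sharing, and leaves the mixed
interference regime open.

This paper gives a short and self-contained proof of the theorem of Zhou and
Yu. The proof also lowers the gap to one bit for every $K$, and it covers the
weak, strong and mixed regimes without distinguishing among them.

The main step is to state the outer bound in the same variables as the coding
theorem. Take any reliable code, let $M_i$ be the message of user $i$, and
let $S_i^n$ be the interference from this user plus the noise at the receiver
that it disturbs. The identity
\begin{equation} \label{idea}
H(M_i)=I(M_i;S_i^n)+H(M_i|S_i^n)
\end{equation}
is used as the division of the rate into a common and a private part. The
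converse thereby hands the coding theorem a rate split, so there is no need
to work out which rate tuples admit one.

Several ingredients come from earlier work on two users. The side information
$S_i^n$ is that of \cite{EC,ETW}. The closest argument is due to Raja,
Prabhakaran and Viswanath \cite{RPV}. They associate a genie with each error
event, and they impose a decoding condition only when the rate that it
protects is positive. Both ideas are used here. Their outer bound avoids
explicit elimination by passing to the supporting half-planes of the
projected region, a step that (\ref{idea}) makes unnecessary. Bresler and Tse
\cite{BT} showed that common and private messages arise without loss of
optimality in the linear deterministic channel, which they relate to the
Gaussian channel with a gap of 42 bits. Liu and Goldsmith \cite{LG} gave an
outer bound for a class of Z-interference channels in which an auxiliary
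number acts as a common rate. The contribution of the present paper is the
use of (\ref{idea}) to compare the two bounds for the Gaussian network before
any projection.

\section{Channel Model}

There are $K\ge2$ users, with indices taken modulo $K$. After the noise is
scaled to unit variance, receiver $i$ observes
\begin{equation} \label{channel}
Y_i=h_{i,i}X_i+h_{i+1,i}X_{i+1}+Z_i .
\end{equation}
The gains are complex, and the noises $Z_i\sim\mathcal{CN}(0,1)$ are
independent across receivers and time. With
\begin{equation}
S_i=h_{i,i-1}X_i+Z_{i-1},
\end{equation}
the output is $Y_i=h_{i,i}X_i+S_{i+1}$.

The messages $M_1,\ldots,M_K$ are independent and uniform. In a code of
length $n$, the input $X_i^n$ is a function of $M_i$ with
$\mathbb{E}\|X_i^n\|^2\le nP_i$, and receiver $i$ estimates $M_i$ from
$Y_i^n$. The capacity region $\mathcal{C}$ is the closure of the set of
tuples $(R_1,\ldots,R_K)$ for which there are codes with $H(M_i)/n\to R_i$
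and error probability tending to zero. Logarithms are to base two.

As in \cite{ZYconf}, put
\begin{equation}
\SNR_i=|h_{i,i}|^2P_i,\qquad \INR_i=|h_{i,i-1}|^2P_i .
\end{equation}
Interference is called weak if $\INR_i\le\SNR_i$ for all $i$, strong if
$\INR_i\ge\SNR_i$ for all $i$, and mixed otherwise. No such condition is
assumed in this paper.

The ETW split gives the private signal of user $i$ the power
$P_{ip}=P_i/\max\{1,\INR_i\}$. This signal reaches its own receiver with
power
\begin{equation}
\SNR_{ip}=\SNR_i/\max\{1,\INR_i\}.
\end{equation}
The noise and the private interference at receiver $i$ have total power
\begin{equation}
N_i=1+\min\{1,\INR_{i+1}\}\in[1,2].
\end{equation}

Write $x^+=\max\{x,0\}$. A region is \emph{within $b$ bits} of $\mathcal{C}$
if it contains $((R_1-b)^+,\ldots,(R_K-b)^+)$ for every
$(R_1,\ldots,R_K)\in\mathcal{C}$.

\section{Within One Bit of the Capacity Region in All Interference Regimes}

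A \emph{rate split} of $(R_1,\ldots,R_K)$ is a choice of private rates
$R_{ip}\ge0$ and common rates $R_{ic}\ge0$ with $R_i=R_{ip}+R_{ic}$. Both
bounds in this section are conditions on a rate split. The inner bound uses
the quantities
\begin{align}
a_i&=\log\frac{N_i+\SNR_{ip}}{N_i}, \label{def_a}\\
e_i&=\log\frac{1+\INR_{i+1}+\SNR_{ip}}{N_i},\\
d_i&=\log\frac{N_i+\SNR_i}{N_i},\\
g_i&=\log\frac{1+\INR_{i+1}+\SNR_i}{N_i}, \label{def_g}
\end{align}
all of which are nonnegative. The outer bound uses
$\bar a_i,\bar e_i,\bar d_i,\bar g_i$, which are defined by the same formulas
with $N_i$ replaced by $1$. Since $1\le N_i\le2$,
\begin{equation} \label{onebit}
\max\{\bar a_i-a_i,\ \bar e_i-e_i,\ \bar d_i-d_i,\ \bar g_i-g_i\}\le1 .
\end{equation}

\subsection{Achievable Rate Region}

The first theorem is the usual superposition coding bound \cite{CMGE}, in the
conditional form of \cite{RPV}. Its proof is included for completeness.

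\begin{theo} \label{inner_theo}
Let $\mathcal{R}_{\mathrm{ETW}}$ be the set of tuples having a rate split
such that, for every $i$,
\begin{align}
R_{ip}&\le a_i, & R_{ip}+R_{i+1,c}&\le e_i && \text{if } R_{ip}>0,
\label{in_p}\\
R_i&\le d_i, & R_i+R_{i+1,c}&\le g_i && \text{if } R_i>0.
\label{in_t}
\end{align}
Gaussian superposition coding with the fixed ETW split achieves
$\mathcal{R}_{\mathrm{ETW}}$.
\end{theo}

\begin{IEEEproof}
Multiplying all rates by a factor slightly below one, we may assume that the
inequalities in force are strict.

\emph{Encoding}: For $1\le j\le\lceil2^{nR_{ic}}\rceil$ and
$1\le k\le\lceil2^{nR_{ip}}\rceil$, draw words $W_i^n(j)$ and $U_i^n(j,k)$
with entries distributed as $\mathcal{CN}(0,P_i-P_{ip})$ and
$\mathcal{CN}(0,P_{ip})$, respectively, all independently. User $i$ sends the
message $(j,k)$ as $X_i^n(j,k)=W_i^n(j)+U_i^n(j,k)$.

\emph{Decoding}: Fix $i$. Let $V=(W_i,X_i,W_{i+1})$ denote one letter of the
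transmitted words, and let $B$ be one of $(W_i,W_{i+1})$, $W_i$, $W_{i+1}$,
$\emptyset$. The variance of $Y_i$ given $V$ is $N_i$, and its variances
given these four choices of $B$ are the numerators in
(\ref{def_a})--(\ref{def_g}). Thus $I_B=I(V;Y_i|B)$ equals $a_i,e_i,d_i,g_i$,
respectively. A candidate $(j,k,l)$ determines
$V^n=(W_i^n(j),X_i^n(j,k),W_{i+1}^n(l))$, and hence $B^n$. It \emph{passes}
if
\begin{equation*}
L_B=\prod_{t=1}^n\frac{p_{Y_i|V}(Y_{i,t}|V_t)}{p_{Y_i|B}(Y_{i,t}|B_t)}
\ge2^{n(I_B-\delta)}
\end{equation*}
for all four choices of $B$, where $\delta>0$ is small. Receiver $i$ outputs
the pair $(j,k)$ of any candidate that passes.

\emph{Error probability}: By symmetry, let all transmitted indices be $1$.
The candidate $(1,1,1)$ passes with probability tending to one, by the law of
large numbers. The candidates with $(j,k)\ne(1,1)$ form four classes, each of
size $O(2^{n\rho})$:
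\begin{center}
\small
\begin{tabular}{@{}llll@{}}
\toprule
class & shared part $B$ & $\rho$ & $I_B$\\
\midrule
$j=1,\,k\ne1,\,l=1$ & $(W_i,W_{i+1})$ & $R_{ip}$ & $a_i$\\
$j=1,\,k\ne1,\,l\ne1$ & $W_i$ & $R_{ip}+R_{i+1,c}$ & $e_i$\\
$j\ne1,\,l=1$ & $W_{i+1}$ & $R_i$ & $d_i$\\
$j\ne1,\,l\ne1$ & $\emptyset$ & $R_i+R_{i+1,c}$ & $g_i$\\
\bottomrule
\end{tabular}
\end{center}
In each class, the candidate shares $B^n$ with the transmitted words, and its
$V^n$ is independent of $Y_i^n$ given $B^n$. The conditional density of
$Y_i^n$ given this $V^n$ is therefore the denominator of $L_B$, so
$\mathbb{E}L_B=1$. By Markov's inequality and the union bound, the class
contains a passing candidate with probability $O(2^{n(\rho-I_B+\delta)})$.
The first two classes are empty if $R_{ip}=0$, and all four are empty if
$R_i=0$. Every nonempty class has $\rho<I_B$ by (\ref{in_p}) and
(\ref{in_t}), so the error probability tends to zero for small $\delta$.

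Finally, the strict inequalities persist if all codebook variances are
reduced by a factor sufficiently close to one. The transmitted word of user
$i$ then has energy above $nP_i$ with vanishing probability. Sending zero in
place of such words enforces the power constraints and adds $o(1)$ to the
error probability. Some realization of the codebooks does as well as the
average.
\end{IEEEproof}

\subsection{Capacity Region Outer Bound}

\begin{theo} \label{outer_theo}
Every tuple in $\mathcal{C}$ has a rate split such that, for every $i$,
\begin{align}
R_{ip}&\le\bar a_i, & R_{ip}+R_{i+1,c}&\le\bar e_i, \label{out_p}\\
R_i&\le\bar d_i, & R_i+R_{i+1,c}&\le\bar g_i. \label{out_t}
\end{align}
\end{theo}

\begin{IEEEproof}
The tuples having such a split form a compact set, so it suffices to consider
a sequence of codes with $r_i=H(M_i)/n\to R_i$ and vanishing error
probability. Define
\begin{equation} \label{split}
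r_{ic}=\tfrac1nI(M_i;S_i^n),\qquad r_{ip}=\tfrac1nH(M_i|S_i^n).
\end{equation}
These numbers are nonnegative and add up to $r_i$. Moreover
$h(S_i^n)=nr_{ic}+n\log\pi e$, because $h(S_i^n|M_i)=h(Z_{i-1}^n)$.

Let the side information $G$ consist of both, one or neither of $S_i^n$ and
$M_{i+1}$. Fano's inequality gives $H(M_i|G)\le I(M_i;Y_i^n|G)+o(n)$. Since
$Y_i=h_{i,i}X_i+S_{i+1}$, this reads
\begin{equation} \label{fano}
H(M_i|G)+h(S_{i+1}^n|M_i,G)\le h(Y_i^n|G)+o(n).
\end{equation}

Consider the left side. The pairs $(M_i,S_i^n)$ and $(M_{i+1},S_{i+1}^n)$ are
independent, as they are functions of $(M_i,Z_{i-1}^n)$ and
$(M_{i+1},Z_i^n)$. Hence the first term is $nr_{ip}$ if $G$ contains $S_i^n$,
and $nr_i$ otherwise. The second term is $n\log\pi e$ if $G$ contains
$M_{i+1}$, and $nr_{i+1,c}+n\log\pi e$ otherwise.

On the right side, we may subtract any function of $G$ from $Y_i^n$ and then
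drop the conditioning. If $G$ contains $M_{i+1}$, subtract the second term of
(\ref{channel}). If $G$ contains $S_i^n$ and $\INR_i>1$, subtract
$(h_{i,i}/h_{i,i-1})S_i^n$. This replaces the first term of (\ref{channel})
by $-(h_{i,i}/h_{i,i-1})Z_{i-1}^n$, whose power is $\SNR_i/\INR_i=\SNR_{ip}$.
If $\INR_i\le1$, the first term already has power at most $\SNR_{ip}$. The
terms that remain are independent, so their variances add. A complex sequence
whose variance, averaged over time, is at most $v$ has entropy at most
$n\log(\pi ev)$. Therefore (\ref{fano}) gives $\rho\le\log v+o(1)$ in each of
the following rows:
\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\toprule
$G$ & $\rho$ & $v$\\
\midrule
$(S_i^n,M_{i+1})$ & $r_{ip}$ & $1+\SNR_{ip}$\\
$S_i^n$ & $r_{ip}+r_{i+1,c}$ & $1+\INR_{i+1}+\SNR_{ip}$\\
$M_{i+1}$ & $r_i$ & $1+\SNR_i$\\
$\emptyset$ & $r_i+r_{i+1,c}$ & $1+\INR_{i+1}+\SNR_i$\\
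\bottomrule
\end{tabular}
\end{center}
The four values of $\log v$ are $\bar a_i,\bar e_i,\bar d_i,\bar g_i$. The
$2K$ numbers in (\ref{split}) are bounded, so they converge along a common
subsequence. Their limits form the required rate split.
\end{IEEEproof}

\subsection{Capacity Region to Within One Bit}

\begin{theo} \label{gap_theo}
For every $K\ge2$ and all channel gains and powers, the region
$\mathcal{R}_{\mathrm{ETW}}$ achieved by the fixed ETW split is within one
bit of the capacity region of the $K$-user cyclic Gaussian interference
channel.
\end{theo}

\begin{IEEEproof}
Take a tuple in $\mathcal{C}$ with the rate split of
Theorem~\ref{outer_theo}, and set
\begin{equation*}
R_i'=(R_i-1)^+,\quad R_{ip}'=(R_{ip}-1)^+,\quad R_{ic}'=R_i'-R_{ip}' .
\end{equation*}
The map $x\mapsto(x-1)^+$ is nondecreasing and $1$-Lipschitz, so
$0\le R_{ic}'\le R_{ic}$ for all $i$. If $R_{ip}'>0$, then
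$R_{ip}'=R_{ip}-1$. Both left sides in (\ref{out_p}) have then dropped by at
least one, and (\ref{onebit}) gives (\ref{in_p}) for the primed rates. If
$R_i'>0$, then $R_i'=R_i-1$, and (\ref{out_t}) gives (\ref{in_t}) in the same
way. Hence $(R_1',\ldots,R_K')\in\mathcal{R}_{\mathrm{ETW}}$.
\end{IEEEproof}

Theorem~\ref{gap_theo} contains the two-bit theorem of \cite{ZYconf}, also in
the form in which the gap is defined there. Indeed, let $\mathbf{R}$ be on
the outer boundary of $\mathcal{R}_{\mathrm{ETW}}$, so that its coordinates
cannot all be increased within this region. Then $\mathbf{R}+(2,\ldots,2)$
lies outside $\mathcal{C}$, since otherwise $\mathbf{R}+(1,\ldots,1)$ would
belong to $\mathcal{R}_{\mathrm{ETW}}$.

No constant below one works for $\mathcal{R}_{\mathrm{ETW}}$. When the other
users are silent, user~1 can attain $\log(1+\SNR_1)$. If $\INR_2\ge1$, the
region allows at most $d_1=\log(1+\SNR_1/2)$, and the difference tends to one
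as $\SNR_1\to\infty$.

\section{The Two-Bit Gap for the Zhou-Yu Region}

The proof of the main result is now complete. Zhou and Yu express their inner
bound as an explicit polytope, and this section checks that the two-bit gap
for that polytope also follows from Theorem~\ref{outer_theo}. For Gaussian
inputs with the ETW split, the polytope of \cite[Theorem~1]{ZYconf} consists
of the nonnegative tuples that satisfy, for every $m$,
\begin{align}
R_m&\le d_m,\qquad \sum_{j=1}^KR_j\le\sum_{j=1}^Ke_j, \label{zy1}\\
\sum_{j=m}^{m+l-1}R_j&\le g_m+\sum_{j=m+1}^{m+l-2}e_j+a_{m+l-1},
\label{zy2}\\
\sum_{j=m}^{m+l-1}R_j&\le\sum_{j=m-1}^{m+l-2}e_j+a_{m+l-1}, \label{zy3}
\end{align}
where $2\le l\le K+1$ in (\ref{zy2}) and $1\le l\le K-1$ in (\ref{zy3}).

\begin{theo}
For all channel parameters, the polytope (\ref{zy1})--(\ref{zy3}) is within
two bits of $\mathcal{C}$.
\end{theo}

\begin{IEEEproof}
In the split of Theorem~\ref{outer_theo}, replace every private and every
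common rate $x$ by $(x-1)^+$. Each user loses at most two bits. Each left
side in (\ref{out_p}) and (\ref{out_t}) either becomes zero or drops by at
least one. By (\ref{onebit}) and the nonnegativity of $a_i,e_i,d_i,g_i$, the
new rates satisfy all four inequalities in (\ref{in_p}) and (\ref{in_t}),
whether or not they are positive. Each of (\ref{zy1})--(\ref{zy3}) now
follows by adding the inequalities named on its right side, discarding the
nonnegative term $R_{m-1,p}$ in the case of (\ref{zy3}). Lowering the new
rates to $(R_i-2)^+$ keeps them in the polytope.
\end{IEEEproof}

\section{Concluding Remarks}

This paper obtains the constant-gap theorem for the cyclic Gaussian
interference channel by reading a rate split off an arbitrary code. The four
error events at a receiver correspond to four choices of side information in
the single inequality (\ref{fano}), and the only loss comes from the private
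interference, which at most doubles the noise. The projected region is never
computed and $\INR_i$ is never compared with $\SNR_i$. For this reason the
proof is the same for every number of users, and it includes the mixed
interference regime left open in \cite{ZYconf,ZYjrl}.

\end{document}
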